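\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrows}
\newcommand{\Oh}{\widehat O}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\cost}{\mathrm{cost}}

\title{Incremental Girth Approximation in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of maintaining an approximately shortest cycle in a weighted directed graph with $n$ vertices that undergoes $m$ edge insertions. In a static graph, the girth can be $2$-approximated much faster than the $O(mn)$ time of the exact algorithm. Under insertions, the first cycle can be detected in almost-linear total time, but its length says little about the cycles that follow. For every constant approximation ratio, the best known approach has been to maintain all-pairs distances, in total time about $mn$.

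We break this bound at every density. Our main result is an incremental $(2+\eps)$-approximation with expected total update time $\min\{m^{3/2},n^{12/5}\}\cdot n^{o(1)}$, for polynomially bounded weights. More generally, for every integer $k\ge2$ we maintain a $(k+\eps)$-approximation in total time $n^{2+2/(3k-1)+o(1)}$, which approaches the input size on dense graphs. These algorithms are always correct and work against an adaptive adversary. The ratio $2$ is the right threshold: we show that any smaller constant requires $n^{3-o(1)}$ time under the Online Matrix--Vector conjecture. We also give an incremental roundtrip distance oracle with stretch $2k+3+\eps$ and total update time $n^{2+1/k+o(1)}$.
\end{abstract}

\section{Introduction}

The \emph{girth} of a weighted directed graph is the minimum length of a directed cycle. It is among the most basic graph parameters, and its complexity is closely tied to that of All-Pairs Shortest Paths (APSP). The girth of a graph with $n$ vertices and $m$ edges can be computed in $O(mn)$ time~\cite{OS17}, and on dense weighted graphs the problem is equivalent to APSP under subcubic reductions~\cite{VW18}. This has led to a long search for faster approximation algorithms.

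\paragraph{Approximating the Directed Girth}
Pachocki et al.~\cite{PRSTV18} gave an $O(k\log n)$-approximation in $\Ot(mn^{1/k})$ time.\footnote{We write $\Ot(\cdot)$ to suppress polylogarithmic factors, and $\Oh(\cdot)$ to suppress factors of the form $n^{o(1)}\log^{O(1)}(2W)$, where $W$ is the largest edge weight. In our results, $k$ and $\eps$ are constants.} Chechik, Liu, Rotem, and Sidford~\cite{CLRS20} reached constant ratios, namely $3$ in $\Ot(m\sqrt n)$ time and $O(k\log k)$ in $\Ot(m^{1+1/k})$ time. Dalirrooyfard and Vassilevska Williams~\cite{DV20} lowered the first ratio to $2+\eps$. Chechik and Lifshitz~\cite{CL21} then obtained ratio $2$ in $\Ot(\min\{m\sqrt n,n^2\})$ time. Their method was later used for a $4$-approximation in $\Ot(mn^{1/3})$ time~\cite{HJVX24} and for approximating all roundtrip distances~\cite{CL26}. All of these algorithms are static.

\paragraph{Incremental Cycle Detection}
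In the \emph{incremental} setting the edges arrive one at a time, an answer is required after each of them, and the cost is the total time over all insertions. The classical task is to report the first insertion that closes a cycle. It can be solved in $O(m^{3/2})$ time~\cite{HKMST12} and in $\Ot(n^2)$ time~\cite{BFGT16}. Bernstein and Chechik~\cite{BC18} obtained $\Ot(m\sqrt n)$ time by comparing how vertices relate to a random sample, and Bhattacharya and Kulkarni~\cite{BK20} obtained $\Ot(m^{4/3})$. Chen, Kyng, Liu, Meierhans, and Probst Gutenberg~\cite{CKLMP24} finally reached $m^{1+o(1)}$. These algorithms stop at the first cycle or contract it. To detect a \emph{short} cycle, one has to keep working inside a strongly connected graph, where there is no topological order to maintain.

\paragraph{Dynamic Girth}
Karczmarz~\cite{Kar21} studied the directed girth when edges are both inserted and deleted, and gave a $(1+\eps)$-approximation with $\Ot(m)$ amortized time per update. For insertions alone, he points to the partially dynamic APSP algorithms. These give a $(1+\eps)$-approximation in $\Ot(mn)$ total time against an oblivious adversary~\cite{Ber16}, and now also in $\Oh(mn)$ total time deterministically~\cite{Liu25}. To our knowledge, nothing polynomially faster was known for any constant ratio. This leaves a basic question open: \emph{can a constant approximation of the directed girth be maintained under insertions in total time polynomially below $mn$, and if so, with what ratio?}

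\paragraph{Lower Bounds}
Under the $k$-Cycle Hypothesis, even a static $(2-\eps)$-approximation requires $m^{2-o(1)}$ time on sparse graphs~\cite{DV20}. Ratio $2$ is therefore the natural target.

\subsection{Our results}

We answer the question positively, with ratio $2+\eps$, for graphs of every density. Table~\ref{tab:summary} lists our bounds. The algorithms have two components. One handles each insertion with a small local search, and is efficient on sparse graphs. The other turns a dense sequence of insertions into a sparse one. Throughout, weights are integers in $[1,W]$ and $m\ge n$. To \emph{maintain an $\alpha$-approximation} means to hold, whenever the graph has a cycle, an explicit cycle of length at most $\alpha$ times the girth. Randomness affects only the running time.

\paragraph{First ingredient: one local search per insertion.}
A new short cycle must use the new edge. We maintain distances to a small random set of vertices, and use them to prune a search that starts at this edge.

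\begin{theorem}\label{th:sparse}
For every $\eps>0$, a $(2+\eps)$-approximation of the girth of an incremental directed graph can be maintained in expected total time $\Oh(m^{3/2})$, against an adaptive adversary.
\end{theorem}

For $m=O(n)$, this matches the static bound of~\cite{CL21} up to the hidden factors. For $m=\Theta(n^2)$, it is no better than $mn$.

\paragraph{Second ingredient: online sparsification.}
Our main technical contribution is a procedure that holds back most of the inserted edges without losing a short cycle.

\begin{theorem}\label{th:sparsifier}
Let $k\ge2$ be an integer, and let $\eps>0$, $R\ge1$ and $1\le s\le n$. For a fixed sequence of insertions into $G$, one can maintain in expected total time $\Oh(n^2s^{1/k})$ a subgraph $H\subseteq G$ that only gains edges and has $O(n^2/s^{1-1/k})$ edges in expectation. The algorithm may stop and report a cycle of length at most $(k+\eps)R$. Until it does so, $H$ contains every cycle of $G$ of length at most $R$.
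\end{theorem}

Static sparsification~\cite{CL21} bounds the number of edges that survive at each vertex. For our procedure no such bound is true, because an edge may have to be accepted before the evidence against it arrives. We instead order the accepted edges by time, and show that a certain ordered pattern cannot occur among the sampled vertices. An extremal bound for edge-ordered graphs then limits the total number of accepted edges. In acyclic graphs, a count of this kind is the key lemma of Bernstein and Chechik~\cite{BC18}. Here the graph may be strongly connected.

Running the first algorithm on the output of the second gives our bound for dense graphs.

\begin{theorem}\label{th:dense}
For every integer $k\ge2$ and every $\eps>0$, a $(k+\eps)$-approximation of the girth of an incremental directed graph can be maintained in expected total time $\Oh(n^{2+2/(3k-1)})$, against an adaptive adversary.
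\end{theorem}

Take $k=2$, and note that $(m^{3/2})^{2/3}(n^{12/5})^{1/3}=mn^{4/5}$. Starting with Theorem~\ref{th:sparse} and switching to Theorem~\ref{th:dense} after $n^{8/5}$ insertions gives the following.

\begin{corollary}\label{cor:main}
A $(2+\eps)$-approximation of the girth of an incremental directed graph can be maintained in expected total time
\[
\Oh\bigl(\min\{m^{3/2},\,n^{12/5}\}\bigr)\le\Oh(mn^{4/5}).
\]
\end{corollary}

\paragraph{Lower bound: a reduction from online matrix--vector multiplication.}
In the OMv problem, an $n\times n$ Boolean matrix is followed by $n$ Boolean vectors, and each product must be output before the next vector arrives. The OMv conjecture~\cite{HKNS15} states that this takes $n^{3-o(1)}$ time. Under this conjecture, the ratio $2$ cannot be lowered on dense graphs either.

\begin{theorem}\label{th:lb}
Let $\eps>0$ and $0<\delta\le1$. If a $(2-\eps)$-approximation of the girth of incremental unweighted directed graphs on $n$ vertices can be maintained in expected total time $O(n^{3-\delta})$, then OMv can be solved in expected time $O(n^{3-\delta/3})$.
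\end{theorem}

\paragraph{Further upper bounds.}
The sparsification remains useful after short cycles have appeared. It lets us maintain the roundtrip distances $d(u\lra v)=d(u\to v)+d(v\to u)$ of all pairs.

\begin{theorem}\label{th:oracle}
For every integer $k\ge2$ and every $\eps>0$, there is an incremental oracle that, given $u$ and $v$, returns a value between $d(u\lra v)$ and $(2k+3+\eps)\,d(u\lra v)$ in time $O(\log n\log(nW))$. For a fixed sequence of insertions, its expected total update time is $\Oh(n^{2+1/k})$.
\end{theorem}

\begin{table}[t]
\centering
\small
\caption{Total update times for incremental directed graphs.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Problem}&\textbf{Approximation}&\textbf{Total Time / Barrier}&\textbf{Reference}\\
\hline\hline
Girth&$1+\eps$&$\Oh(mn)$&\cite{Ber16,Liu25}\\
\hline\hline
Girth&$2+\eps$&$\Oh(m^{3/2})$&Theorem~\ref{th:sparse}\\
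\hline
Girth&$2+\eps$&$\Oh(n^{12/5})$&Theorem~\ref{th:dense}\\
\hline
Girth&$k+\eps$&$\Oh(n^{2+2/(3k-1)})$&Theorem~\ref{th:dense}\\
\hline
Roundtrip distances&$2k+3+\eps$&$\Oh(n^{2+1/k})$&Theorem~\ref{th:oracle}\\
\hline\hline
Girth&$2-\eps$&$m^{2-o(1)}$ under $k$-Cycle&\cite{DV20}\\
\hline
Girth&$2-\eps$&$n^{3-o(1)}$ under OMv&Theorem~\ref{th:lb}\\
\hline
\end{tabular}
\end{table}

These results locate the ratio at which the $mn$ bound can be broken, but they do not determine the optimal running time. In particular, we do not match the static bound $\Ot(\min\{m\sqrt n,n^2\})$ at all densities, and a constant ratio in $m^{1+\eps}$ total time remains open.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and reduces the problem to a single length threshold. Section~\ref{sec:sparse} develops the local search, Section~\ref{sec:filter} develops the sparsification, and Section~\ref{sec:dense} joins them. The lower bound is proved in Section~\ref{sec:lb}. Appendix~\ref{app:extremal} contains the extremal lemma, and Appendix~\ref{app:oracle} contains the distance oracle.

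\section{Preliminaries}\label{sec:prelim}

An incremental graph $G=(V,E,w)$ starts with $n$ vertices and no edges. There are no loops, and each ordered pair is inserted at most once. \emph{Time $t$} is the moment after the $t$-th insertion has been processed. We write $d_t(u\to v)$ for the distance at time $t$, and omit $t$ for the current time. Distances never increase. The girth is $g=\min_{u\ne v}d(u\lra v)$. If $d(u\lra v)\le D$ for some $v\ne u$, then $u$ lies on a cycle of length at most $D$.

We fix an integer $k\ge2$ and a constant $0<\gamma\le1/4$ such that $1/\gamma$ is an integer. For a length threshold $R\ge1$, put
\[
\theta:=\gamma R,\qquad \Lambda:=4kR.
\]

\paragraph{Monitors.}
The only dynamic data structure we import is the following.

\begin{theorem}[Liu~{\cite[Theorem 1]{Liu25}}]\label{th:liu}
Let a directed graph with a source $x$ undergo $m$ edge insertions with integer lengths in $[1,W]$, and let $\eta\ge\exp(-(\log m)^{0.99})$. A deterministic data structure explicitly maintains estimates $\widetilde d(z)$ with $d(x\to z)\le\widetilde d(z)\le(1+\eta)d(x\to z)$ for all $z$, in total time $m^{1+o(1)}\log(2W)$.
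\end{theorem}

We use it in an additive form.

\begin{lemma}\label{lem:monitor}
For every vertex $x$ there is a deterministic data structure, the \emph{monitor} of $x$, that maintains estimates $\out_x(z)$ of $d(x\to z)$ and $\inn_x(z)$ of $d(z\to x)$ for all $z\in V$, in total time $\Oh(m+n)$, such that:
\begin{enumerate}
\item every estimate is at least the true distance;
\item if the true distance is at most $\Lambda$, the estimate exceeds it by at most $\theta$;
\item every estimate only decreases, and changes $O(1)$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:liu} to $G$ and to its reverse with $\eta=\gamma/(8k)$. Rebuild after $n,2n,4n,\ldots$ insertions, so that $m$ need not be known. On distances up to $\Lambda$, the error is at most $\theta/2$. For each distance, take the smallest value reported so far, round it up to a multiple of $\theta/2$, and replace it by $\infty$ if it exceeds $\Lambda+\theta$. Only $O(k/\gamma)$ values are possible.
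\end{proof}

At no extra asymptotic cost, the monitor also maintains
\[
\rt_x(z):=\out_x(z)+\inn_x(z),\qquad \cyc(x):=\min_{z\ne x}\rt_x(z).
\]
A monitor can be started late by replaying the earlier insertions. Its estimates depend only on $x$ and on the sequence of insertions. Hence the analysis may refer to them for every $x$, whether or not the algorithm runs that monitor.

\paragraph{Detectors.}
An \emph{$\alpha$-detector} for threshold $R$ processes insertions and produces no output until it raises an \emph{alarm}, at which point it stops. It must have raised the alarm by the first time at which $g\le R$. With the alarm, it must name a vertex on a cycle of length at most $\alpha R$.

\begin{lemma}\label{lem:reduction}
Suppose that for every $R$ there is an $\alpha$-detector with expected time at most $T$ on every fixed sequence of at most $m$ insertions. Then an $\alpha(1+\gamma)$-approximation of the girth can be maintained in expected total time $\Oh(T+m+n)$, against an adaptive adversary.
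\end{lemma}

\begin{proof}
Run independent detectors for $R=(1+\gamma)^j$, where $0\le j\le\lceil\log_{1+\gamma}(2nW)\rceil$. At each alarm, use Dijkstra's algorithm to find a shortest cycle through the named vertex, and keep the best cycle found so far. If $g$ is finite, the smallest threshold $R\ge g$ is at most $(1+\gamma)g$, and its detector has raised its alarm. This gives the ratio.

To bound the time of one detector, fix the random choices of the adversary and of all other detectors. Our detector is silent until it stops. Thus, whatever its own random choices are, it receives a prefix of one and the same sequence of insertions, and its expected time is at most $T$.
\end{proof}

\section{Local Searches and the First $(2+\eps)$-Approximation}\label{sec:sparse}

Our goal in this section is the following detector, from which Theorem~\ref{th:sparse} will follow.

\begin{lemma}\label{lem:sparse}
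Given an upper bound $m\ge n$ on the number of insertions, there is a $(2+6\gamma)$-detector with expected time $\Oh(m^{3/2})$ on every fixed sequence.
\end{lemma}

The pruning rule is a threshold version of the pivot comparison of Chechik and Lifshitz~\cite{CL21}, and the halving recurrence in the analysis follows~\cite{HJVX24,CL26}. We choose the pivots again for every insertion, so no search tree has to be maintained.

\subsection{Pivots with Approximate Distances}

Suppose that the edge $(a,v)$ has just been inserted. For a vertex $u$, let $\lambda(u):=\inn_u(v)$, which estimates $d(v\to u)$. Call $u$ \emph{near} if $\lambda(u)\le R+\theta$.

If a search from $v$ reaches $u$ with label $\ell$ along a cycle of length at most $R$, then $u$ can return to $v$ at cost $R-\ell$, and from there it can reach whatever $v$ reaches. A vertex $r$ that is close to $v$ and far from $u$ therefore shows that the search may stop at $u$. Formally, $r$ \emph{eliminates} the pair $(u,\ell)$ if $u=r$ or
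\begin{equation}\label{eq:elim}
\ell+\inn_r(u)>R+\lambda(r)+\theta.
\end{equation}
We say that $r$ \emph{dominates} $u$ if it eliminates $(u,\lambda(u)-\theta)$.

\begin{lemma}\label{lem:pivot}
Let $r$ be near, and let $u\ne r$.
\begin{enumerate}
\item If $\ell\ge0$ and $\ell+d(u\to v)\le R$, then $r$ does not eliminate $(u,\ell)$.
\item If $u$ is near and neither of $u,r$ dominates the other, then $d(u\lra r)\le2R+4\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, $d(u\to r)\le d(u\to v)+d(v\to r)\le R-\ell+\lambda(r)\le\Lambda$. By Lemma~\ref{lem:monitor}, $\inn_r(u)\le R-\ell+\lambda(r)+\theta$, so~\eqref{eq:elim} fails. For the second part, add the inequalities
\[
\lambda(u)+\inn_r(u)\le R+\lambda(r)+2\theta,\qquad
\lambda(r)+\inn_u(r)\le R+\lambda(u)+2\theta.\qedhere
\]
\end{proof}

\subsection{Construction Overview}

Set $p:=1/\sqrt m$ and $\Delta:=\lceil\log_2m\rceil$. The detector keeps edge samples $F_1,\ldots,F_\Delta$ and a monitor for the tail of every sampled edge. We sample edges because the cost of a search is the number of edges it scans. An insertion is processed in three phases, given in Algorithm~\ref{alg:sparse}.

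\paragraph{Phase 1: Update the samples.}
The new edge joins each sample with probability $p$. If a monitored vertex now lies on a short cycle, the detector stops.

\paragraph{Phase 2: Choose the pivots.}
Each sample contributes at most one pivot, which is not dominated by the earlier ones. Every vertex examined in this phase has a monitor, so each comparison takes constant time.

\paragraph{Phase 3: Search from the new edge.}
A Dijkstra search from $v$ looks for a path back to $a$. It does not continue through an eliminated vertex. The test~\eqref{eq:elim} uses only the monitors of the pivots.

\begin{algorithm}[ht]
\SetAlgoNoEnd
\DontPrintSemicolon
\caption{Insertion of an edge $(a,v)$ into the sparse detector}\label{alg:sparse}
Add $(a,v)$ to each of $F_1,\ldots,F_\Delta$ independently with probability $p$\;
If it was sampled and $a$ has no monitor, start one; update all monitors\;
\lIf{some monitored $x$ has $\cyc(x)\le2R+6\theta$}{raise the alarm at $x$}
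\BlankLine
$P\gets\emptyset$\;
\For{$i\gets1$ \KwTo $\Delta$}{
 \If{some edge of $F_i$ has a near tail that no vertex of $P$ dominates}{
  choose such an edge uniformly at random and add its tail to $P$\;
 }
}
\BlankLine
Run Dijkstra's algorithm from $v$, scanning the outgoing edges of a vertex $u$ extracted with label $\ell$ if and only if $\ell\le R$ and no vertex of $P$ eliminates $(u,\ell)$\;
\lIf{$a$ was extracted with a label at most $R-w(a,v)$}{raise the alarm at $v$}
\end{algorithm}

\subsection{Analysis}

We begin with correctness.

\begin{lemma}\label{lem:sparse-correct}
Algorithm~\ref{alg:sparse} is a $(2+6\gamma)$-detector.
\end{lemma}

\begin{proof}
Estimates and labels are never below the true distances, so every alarm names a vertex on a cycle of length at most $2R+6\theta$.

Consider the first insertion $(a,v)$ after which $g\le R$, and let $Q$ be a shortest path from $v$ to $a$. Together with the new edge, $Q$ forms a cycle of length at most $R$. If a vertex $x$ of $Q$ has a monitor, then $\cyc(x)\le R+2\theta$, and the alarm is raised in Phase~1. Otherwise no pivot lies on $Q$. Every $u$ on $Q$ satisfies $d(v\to u)+d(u\to v)\le R$, so by Lemma~\ref{lem:pivot}(1) no pivot eliminates $(u,d(v\to u))$. By induction along $Q$, each of its vertices is extracted with its exact distance and is scanned. Hence the alarm is raised in Phase~3.
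\end{proof}

Next we bound the size of one search.

\begin{lemma}\label{lem:search-size}
For a fixed sequence of insertions, the expected number of edges scanned in Phase~3 of any given insertion is at most $\sqrt m+1$.
\end{lemma}

\begin{proof}
Fix the insertion. Call a vertex $r$ \emph{short} if $d(r\lra u)\le2R+4\theta$ for some $u\ne r$. Say that $r$ \emph{beats} $u$ if $r$ is short or $r$ dominates $u$. This relation does not depend on the random choices. By Lemma~\ref{lem:pivot}(2), of any two near vertices, equal or not, one beats the other.

For the analysis, draw the samples while ignoring all alarms, and run Phase~2 with ``beats'' in place of ``dominates''. If the algorithm actually reaches Phase~2, then no monitored vertex is short, so this modified phase chooses the same pivots as the real one. Let $B_i$ be the set of current edges whose tail is near and is not beaten by any pivot from the first $i$ rounds.

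Suppose that $u$ is scanned with label $\ell$. Then $d(v\to u)\le\ell\le R$, so $\lambda(u)\le\ell+\theta$ and $u$ is near. A pivot that dominates $u$ would also eliminate $(u,\ell)$. Hence every scanned edge belongs to $B_\Delta$.

Condition on the first $i-1$ rounds, and write $b=|B_{i-1}|$. The sample $F_i$ is independent of these rounds. With probability $(1-p)^b$ it misses $B_{i-1}$, and then $B_i=B_{i-1}$. Otherwise the chosen edge is uniform in $B_{i-1}$, by symmetry. For at least half of the ordered pairs $(e,f)$ of edges of $B_{i-1}$, the tail of $e$ beats the tail of $f$. So in this case the expected size of $B_i$ is at most $b/2$. Altogether,
\[
\E\bigl[|B_i|\bigm|B_{i-1}\bigr]\le\frac b2+\frac b2\,e^{-pb}\le\frac b2+\frac1{2p}.
\]
It follows that $\E|B_\Delta|\le m2^{-\Delta}+1/p\le1+\sqrt m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse} and Theorem~\ref{th:sparse}]
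The expected number of sampled edges is at most $\Delta\sqrt m$, and each monitor costs $\Oh(m)$. Phases~1 and~2 spend $O(\Delta)$ further time per sampled edge and insertion. Phase~3 takes $\Ot(\sqrt m)$ expected time per insertion, by Lemma~\ref{lem:search-size}. The total is $\Oh(m^{3/2})$, and Lemma~\ref{lem:sparse} follows from Lemma~\ref{lem:sparse-correct}.

If $m$ is unknown, start with the bound $n$. Whenever the bound is exceeded, double it and replay the insertions into a new detector. The costs form a geometric series. Lemma~\ref{lem:reduction} now gives Theorem~\ref{th:sparse}, for $\gamma$ small enough that $(2+6\gamma)(1+\gamma)\le2+\eps$.
\end{proof}

\section{Online Sparsification Using Centers}\label{sec:filter}

We now turn to Theorem~\ref{th:sparsifier}. Edges heavier than $R$ lie on no closed walk of length at most $R$, so we discard them on arrival. Put
\[
\rho_0:=k(R+3\theta),\qquad \rho:=\rho_0+2\theta.
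\]
Since $k\ge2$ and $\theta\le R/4$, we have
\begin{equation}\label{eq:cap}
\rho+2R+2\theta\le\Lambda.
\end{equation}

\subsection{The Filter}

A \emph{filter} reads an incremental graph $G$ and writes an incremental subgraph $H$. It samples a set $S$ of \emph{centers} and runs their monitors on $G$. An edge waits as long as some center gives a reason to hold it back.

\begin{definition}\label{def:block}
Let $e=(a,b)$ be an edge and let $x\notin\{a,b\}$. We say that $x$ \emph{refutes} $e$ if at least one of the following holds:
\begin{align}
\out_x(b)\le\Lambda-R\quad&\text{and}\quad\out_x(a)>\out_x(b)+R-w(e)+\theta,\label{eq:ref-out}\\
\inn_x(a)\le\Lambda-R\quad&\text{and}\quad\inn_x(b)>\inn_x(a)+R-w(e)+\theta.\label{eq:ref-in}
\end{align}
We say that $x$ \emph{covers} $e$ if $\min\{\rt_x(a),\rt_x(b)\}\le\rho$, and that $x$ \emph{blocks} $e$ if it refutes or covers $e$. An endpoint of $e$ never blocks $e$.
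\end{definition}

Refutation certifies that $e$ lies on no short cycle. Conversely, if $x$ does not refute $e$, then the distances to and from $x$ behave as if $e$ could be traversed backwards at a cost of about $R-w(e)$.

\begin{lemma}\label{lem:refute}
Let $e=(a,b)$ be an edge and let $x\notin\{a,b\}$.
\begin{enumerate}
\item If $e$ lies on a closed walk of length at most $R$, then $x$ does not refute $e$.
\item If $x$ does not refute $e$, then
\begin{align}
d(x\to b)\le\rho_0\ &\Longrightarrow\ d(x\to a)\le d(x\to b)+R-w(e)+2\theta,\label{eq:back-out}\\
d(a\to x)\le\rho_0\ &\Longrightarrow\ d(b\to x)\le d(a\to x)+R-w(e)+2\theta.\label{eq:back-in}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
In the first part, $d(b\to a)\le R-w(e)$. If $\out_x(b)\le\Lambda-R$, then $d(x\to a)\le\out_x(b)+R-w(e)\le\Lambda$. The estimate $\out_x(a)$ exceeds this distance by at most $\theta$, so~\eqref{eq:ref-out} fails. Symmetrically, \eqref{eq:ref-in} fails.

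In the second part, if $d(x\to b)\le\rho_0$, then $\out_x(b)\le d(x\to b)+\theta\le\Lambda-R$ by~\eqref{eq:cap}. As~\eqref{eq:ref-out} fails, $d(x\to a)\le\out_x(a)\le\out_x(b)+R-w(e)+\theta$, which gives~\eqref{eq:back-out}. The proof of~\eqref{eq:back-in} is symmetric.
\end{proof}

The filter \emph{accepts} an edge into $H$ at the first time at which it is present and no center blocks it. Accepted edges are never removed. A single vertex may keep all of its edges, whatever the sample is. For example, take unit weights and $R\ge n$. For $j=1,2,\ldots$, insert $(u_j,u_{j-1})$ if $j>1$, and then insert $(v,u_j)$. Each edge $(v,u_j)$ is accepted on arrival.

What cannot happen is that many vertices do this together. Figure~\ref{fig:c4} shows four centers joined by four accepted edges of equal weight $w$. Ignore the error terms. The center $v$ reaches $u$ and does not refute $e_2$, so $d(v\to v')\le R$. The center $v'$ does not refute $e_3$, so $d(u'\to v')\le2R-w$. The edge $e_4$ then closes a cycle of length at most $2R$. The analysis extends this argument to longer cycles and then passes from the centers to all vertices.

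\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Latex,thick,dot/.style={circle,draw,inner sep=2.5pt}]
\node[dot,label=above:$v$] (v) at (0,2) {};
\node[dot,label=above:$u$] (u) at (3,2) {};
\node[dot,label=right:$v'$] (vp) at (3,0) {};
\node[dot,label=left:$u'$] (up) at (0,0) {};
\draw[->] (v) -- node[above]{$e_1$} (u);
\draw[->] (vp) -- node[right]{$e_2$} (u);
\draw[->] (v) -- node[left]{$e_3$} (up);
\draw[->] (vp) -- node[above]{$e_4$} (up);
\draw[->,dashed,blue] (v) -- (vp);
\draw[->,dashed,blue] (up) to[bend right=35] (vp);
\end{tikzpicture}
\caption{Edges between centers, accepted in the order $e_1,e_2,e_3,e_4$. The acceptance of $e_2$ and of $e_3$ forces the two dashed paths to exist.}
\label{fig:c4}
\end{figure}

\begin{lemma}\label{lem:filter}
Let $G$ be given by a fixed sequence of $M$ insertions of weight at most $R$, and let $S$ contain each vertex independently with probability $s/n$, where $1\le s\le n$. The filter runs in expected time $\Oh(s(M+n))$, and:
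\begin{enumerate}
\item at every time, each edge on a closed walk of length at most $R$ is in $H$ or is covered by a center;
\item at the end, $\E|E(H)|\le c\,n^2/s^{1-1/k}$, where $c:=1+8k/\gamma$.
\end{enumerate}
\end{lemma}

\subsection{Construction Overview}

\paragraph{One filter.}
For each waiting edge, we store which centers block it and how many they are. This information changes only when an estimate at an endpoint changes. Algorithm~\ref{alg:filter} gives the procedure.

\begin{algorithm}[ht]
\SetAlgoNoEnd
\DontPrintSemicolon
\caption{Insertion of an edge $e$ into a filter with centers $S$}\label{alg:filter}
Insert $e$ into the monitors of all centers\;
\ForEach{pair $(x,z)$ for which $\out_x(z)$ or $\inn_x(z)$ changed}{
 for each waiting edge $f$ incident to $z$, recompute whether $x$ blocks $f$\;
}
Mark $e$ as waiting, and compute which centers block it\;
Move into $H$ every waiting edge that no center blocks\;
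\end{algorithm}

\paragraph{The cascade.}
A large sample is too expensive to run on $G$ itself. As in the static algorithm of~\cite{CL21}, we let the sample grow while the graph shrinks. Let $G_0$ consist of the edges of weight at most $R$. For $i=1,\ldots,L$, where $2^L\le n$, filter $i$ reads $G_{i-1}$ and writes $G_i$. Its centers $S_i$ are sampled independently with probability $2^i/n$, and their monitors run on $G_{i-1}$. After an insertion into $G$, the filters are updated in increasing order. Each processes the new edges of its input one at a time.

\subsection{Analysis}

Consider one filter on a fixed input, and let $t(e)$ be the time at which an edge $e$ is accepted. Order the accepted edges by this time, breaking ties arbitrarily.

A cycle in an undirected graph with totally ordered edges is \emph{unimodal} if, starting at its smallest edge and walking in either direction, the edges increase until the largest edge is reached. The following bound is proved in Appendix~\ref{app:extremal}.

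\begin{lemma}\label{lem:extremal}
Let $k\ge2$. A simple edge-ordered graph on $N$ vertices that has no unimodal cycle with at most $2k$ edges has at most $kN^{1+1/k}$ edges.
\end{lemma}

We first count the accepted edges between centers. This step involves no probability.

\begin{lemma}\label{lem:centers}
For every choice of $S$, the set $X$ of accepted edges with both endpoints in $S$ satisfies
\[
|X|\le|S|+\frac{4k}{\gamma}\,|S|^{1+1/k}.
\]
\end{lemma}

\begin{proof}
Call an edge $e=(a,b)\in X$ \emph{tight} if $d_{t(e)}(a\lra b)\le\rho_0$. If $(a,b)$ is tight, then $\rt_b(a)\le\rho$ from time $t(e)$ on, and the center $b$ covers every other edge leaving $a$. Hence each center is the tail of at most one tight edge. Discard these at most $|S|$ edges.

Split the remaining edges into $1/\gamma$ classes, according to which interval $((i-1)\theta,i\theta]$ contains their weight, and keep a largest class. By considering a random partition, we find $S=A\sqcup B$ such that at least a quarter of the edges of this class go from $A$ to $B$. Let $Y$ be the set of those edges. Then $|X|\le|S|+(4/\gamma)|Y|$. With directions ignored, $Y$ is a simple bipartite graph. By Lemma~\ref{lem:extremal}, it suffices to show that it has no unimodal cycle with at most $2k$ edges.

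Suppose that $C$ is such a cycle, with $2j$ edges, where $2\le j\le k$. Let $e_{\min}$ and $e_{\max}$ be its smallest and largest edges. Traverse $C$ in the direction of $e_{\min}$, and call an edge \emph{forward} or \emph{backward} according to whether it agrees with the traversal. All edges go from $A$ to $B$, so the two kinds alternate. Define
\[
\cost(e):=\begin{cases}w(e)&\text{if $e$ is forward,}\\ R-w(e)+2\theta&\text{if $e$ is backward.}\end{cases}
\]
Costs are positive. Any two weights on $C$ differ by at most $\theta$, so
\begin{equation}\label{eq:cost}
\cost(C)\le j(R+3\theta)\le\rho_0.
\end{equation}

\begin{claim}\label{clm:arc}
Let $Q$ be a simple path contained in $C$, traversed from $y$ to $z$. Suppose that $Q$ contains $e_{\min}$ and that its edges increase in both directions away from $e_{\min}$. If $f$ is the largest edge of $Q$, then $d_{t(f)}(y\to z)\le\cost(Q)$.
\end{claim}

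\begin{proof}
We use induction on the number of edges. If $Q$ consists of $e_{\min}$, the claim holds because this edge is forward. Otherwise $f$ is the first or the last edge of $Q$, and $Q'=Q-f$ also satisfies the hypothesis. Distances never increase, so the inductive bound for $Q'$ holds at time $t(f)$. By~\eqref{eq:cost}, that bound is at most $\rho_0$.

If $f$ is forward, we extend the path for $Q'$ by $f$. So let $f$ be backward. At time $t(f)$, no center refutes $f$.

\emph{Case 1: $f$ is the last edge.} Then $Q'$ runs from $y$ to some $z'$, and $f=(z,z')$. The center $y$ is not an endpoint of $f$. By~\eqref{eq:back-out} with $x=y$,
\[
d_{t(f)}(y\to z)\le d_{t(f)}(y\to z')+\cost(f)\le\cost(Q).
\]

\emph{Case 2: $f$ is the first edge.} Then $Q'$ runs from some $y'$ to $z$, and $f=(y',y)$. The center $z$ is not an endpoint of $f$. By~\eqref{eq:back-in} with $x=z$,
\[
d_{t(f)}(y\to z)\le d_{t(f)}(y'\to z)+\cost(f)\le\cost(Q).\qedhere
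\]
\end{proof}

We now choose a forward edge $h\ne e_{\min}$ of $C$. If $e_{\max}$ is forward, let $h=e_{\max}$. Otherwise, the two neighbors of $e_{\max}$ on $C$ are distinct forward edges, and we let $h$ be one that differs from $e_{\min}$. Write $h=(z,y)$. Since $C$ is unimodal, the path $C-h$ from $y$ to $z$ satisfies the hypothesis of Claim~\ref{clm:arc} in both cases. Therefore, at time $t^*=t(e_{\max})$,
\[
d_{t^*}(y\lra z)\le\cost(C-h)+w(h)\le\rho_0.
\]
If $h=e_{\max}$, this edge is tight, but tight edges were discarded. Otherwise, since $C$ has at least four edges, exactly one of $y,z$ is an endpoint of $e_{\max}$. The other is a center that covers $e_{\max}$ at time $t^*$, so $e_{\max}$ could not have been accepted then. Both cases are contradictory.
\end{proof}

To pass from the centers to the whole graph, we use the sampling argument of Clarkson and Shor~\cite{CS89}. This is the reason why an endpoint is not allowed to block its own edge.

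\begin{proof}[Proof of Lemma~\ref{lem:filter}]
An edge outside $H$ is blocked by some center. If it lies on a closed walk of length at most $R$, then it is not refuted, by Lemma~\ref{lem:refute}(1), so it is covered. This proves the first property.

The monitors are deterministic and run on the fixed input $G$. Hence the event that $(a,b)$ is ever accepted depends only on $S\setminus\{a,b\}$, and is independent of the event $a,b\in S$. Summing over the edges gives
\[
\E|X|=(s/n)^2\,\E|E(H)|.
\]
We have $\E|S|^2\le s^2+s\le2s^2$, so $\E|S|^{1+1/k}\le2s^{1+1/k}$ by Jensen's inequality. Lemma~\ref{lem:centers} now yields $\E|X|\le c\,s^{1+1/k}$, which proves the second property.

Finally, each center costs $\Oh(M+n)$ for its monitor. Each estimate changes $O(1)$ times, so each pair of an edge and a center is examined $O(1)$ times. The expected total is $\Oh(s(M+n))$.
\end{proof}

It remains to add up the levels of the cascade.

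\begin{lemma}\label{lem:cascade}
On a fixed sequence of insertions, the cascade with $L$ filters runs in expected time $\Oh(n^22^{L/k})$, and $\E|E(G_L)|\le c\,n^2/2^{L(1-1/k)}$. After each insertion, every closed walk $C$ of length at most $R$ in $G$ satisfies one of the following:
\begin{enumerate}
\item $C$ is contained in $G_L$;
\item for some $i\le L$, $C$ is contained in $G_{i-1}$, and there are a center $x\in S_i$ and a vertex $z\ne x$ on $C$ with $\rt_x(z)\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence of insertions into $G_{i-1}$ is determined by $S_1,\ldots,S_{i-1}$, so we may condition on it and apply Lemma~\ref{lem:filter} to filter $i$. This gives $\E|E(G_i)|\le c\,n^2/2^{i(1-1/k)}$, a bound that also holds for $i=0$. The expected time of filter $i$ is
\[
\Oh\bigl(2^i(\E|E(G_{i-1})|+n)\bigr)=\Oh(n^22^{i/k}),
\]
and these costs sum to $\Oh(n^22^{L/k})$.

The walk $C$ is contained in $G_0$. If it is not contained in $G_L$, let $i$ be the first index for which it is not contained in $G_i$. By Lemma~\ref{lem:filter}(1), a center of $S_i$ covers one of its edges.
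\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparsifier}]
Take $L=\lfloor\log_2s\rfloor$ and $H=G_L$. As soon as some center $x$ has $\cyc(x)\le\rho$, stop and report a shortest cycle through $x$. Its length is at most $\rho=(k+(3k+2)\gamma)R$, which is at most $(k+\eps)R$ for small $\gamma$. Before that moment, the second alternative of Lemma~\ref{lem:cascade} cannot occur.
\end{proof}

\section{Combining Filters and Local Searches for Dense Graphs}\label{sec:dense}

The two tools now give Theorem~\ref{th:dense}. The cascade becomes more expensive as the sample grows, while the sparse detector becomes cheaper as its input shrinks. We stop the cascade where the two costs meet.

\subsection{Construction Overview}

Set
\[
L:=\Bigl\lfloor\frac{2k}{3k-1}\log_2n\Bigr\rfloor,\qquad s:=2^L,\qquad \overline m:=\bigl\lceil2c\,n^2/s^{1-1/k}\bigr\rceil.
\]
Observe that $s\le n\le\overline m$.

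\paragraph{Phase 1: Filtering.}
Each insertion is passed to a cascade with $L$ filters. If some center $x$ has $\cyc(x)\le\rho$, we raise the alarm at $x$.

\paragraph{Phase 2: Searching.}
Each edge that enters $G_L$ is passed to an independent copy of Algorithm~\ref{alg:sparse} with edge bound $\overline m$. If that copy raises its alarm, so do we.

\paragraph{Restarts.}
If $G_L$ acquires more than $\overline m$ edges, we abandon the current attempt. We draw new random choices and replay all insertions from the beginning.

\subsection{Analysis}

\begin{lemma}
The construction is a $(k+(3k+2)\gamma)$-detector.
\end{lemma}

\begin{proof}
All the graphs involved are subgraphs of $G$, so every alarm names a vertex on a cycle of $G$ of length at most $\max\{\rho,2R+6\theta\}=\rho$. Suppose that $G$ has a cycle $C$ of length at most $R$, and apply Lemma~\ref{lem:cascade}. If $C$ is contained in $G_L$, the sparse detector has raised its alarm. Otherwise some center $x$ has $\cyc(x)\le\rho$, and the alarm has been raised in Phase~1.
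\end{proof}

\begin{lemma}
On a fixed sequence of insertions, the construction runs in expected time $\Oh(n^{2+2/(3k-1)})$.
\end{lemma}

\begin{proof}
The input of the sparse detector does not depend on its own random choices. By Lemmas~\ref{lem:cascade} and~\ref{lem:sparse}, one attempt takes expected time
\[
\Oh\bigl(n^2s^{1/k}+\overline m^{\,3/2}\bigr)=\Oh\bigl(n^2s^{1/k}+n^3s^{-3(k-1)/(2k)}\bigr).
\]
For $s=\Theta(n^{2k/(3k-1)})$, both terms are $\Theta(n^{2+2/(3k-1)})$. Even if the cascade processed the entire sequence, $G_L$ would have at most $\overline m/2$ edges in expectation. By Markov's inequality, an attempt is abandoned with probability at most $1/2$. The attempts are independent, so restarts at most double the expected time.
\end{proof}

Choose $\gamma$ so that $(k+(3k+2)\gamma)(1+\gamma)\le k+\eps$. Theorem~\ref{th:dense} then follows from Lemma~\ref{lem:reduction}.

\section{Lower Bound}\label{sec:lb}

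The reduction for Theorem~\ref{th:lb} uses graphs whose girth is either $3$ or at least $6$. Under insertions, such a graph is of no further use once a triangle appears. We therefore work with many small graphs and discard one whenever it reveals a new output bit. This is the block argument of Vassilevska Williams and Williams~\cite{VW18}, which was also used for online problems in~\cite{HKNS15}.

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Let $A$ be the $n\times n$ input matrix, and divide it into $O(n^2/b^2)$ blocks of size at most $b\times b$, where $b=\lceil n^{1/3}\rceil$. For each block, we keep a graph with a vertex $x_i$ for each of its rows, a vertex $y_j$ for each of its columns, and $b$ spare vertices. Initially we insert $(x_i,y_j)$ for every entry $A_{ij}=1$ of the block.

When a vector $v$ arrives, set the output vector $q$ to zero and visit the blocks one by one. In the graph of the current block, take an unused spare vertex $z$. Insert $(z,x_i)$ for each row $i$ of the block with $q_i=0$, and $(y_j,z)$ for each column $j$ of the block with $v_j=1$.

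Every cycle length in this graph is a multiple of $3$, so a $(2-\eps)$-approximation reveals whether there is a triangle. We will ensure that there was none before the visit. Hence there is one now if and only if the block has an entry with $A_{ij}=v_j=1$ and $q_i=0$. In that case, multiply the block by $v$ directly in $O(b^2)$ time, update $q$, and rebuild the graph of this block from scratch. We also rebuild a graph when it runs out of spare vertices. After all blocks have been visited, $q$ is the Boolean product $Av$.

Each detected triangle changes an entry of $q$ from $0$ to $1$, so triangles cause at most $n^2$ rebuilds over all $n$ vectors. The initial graphs and the other rebuilds number $O((n/b)^3)=O(n^2)$. Each graph has at most $3b$ vertices and costs $O(b^{3-\delta})$ expected time during its life. Reading $q$ and $v$ during the visits takes $O(n\cdot(n/b)^2\cdot b)=O(n^{8/3})$ time. The total is $O(n^2b^{3-\delta}+n^{8/3})=O(n^{3-\delta/3})$.
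\end{proof}

\begin{thebibliography}{99}

\bibitem{OS17}
J.~B. Orlin and A.~Sede\~no-Noda.
An $O(nm)$ time algorithm for finding the min length directed cycle in a graph.
In \emph{SODA}, 2017.

\bibitem{VW18}
V.~Vassilevska Williams and R.~R. Williams.
Subcubic equivalences between path, matrix, and triangle problems.
\emph{J. ACM}, 65(5), 2018.

\bibitem{PRSTV18}
J.~Pachocki, L.~Roditty, A.~Sidford, R.~Tov, and V.~Vassilevska Williams.
Approximating cycles in directed graphs: Fast algorithms for girth and roundtrip spanners.
In \emph{SODA}, 2018.

\bibitem{CLRS20}
S.~Chechik, Y.~P. Liu, O.~Rotem, and A.~Sidford.
Constant girth approximation for directed graphs in subquadratic time.
In \emph{STOC}, 2020.

\bibitem{DV20}
M.~Dalirrooyfard and V.~Vassilevska Williams.
Conditionally optimal approximation algorithms for the girth of a directed graph.
In \emph{ICALP}, 2020.

\bibitem{CL21}
S.~Chechik and G.~Lifshitz.
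Optimal girth approximation for dense directed graphs.
In \emph{SODA}, 2021.

\bibitem{HJVX24}
A.~Harbuzova, C.~Jin, V.~Vassilevska Williams, and Z.~Xu.
Improved roundtrip spanners, emulators, and directed girth approximation.
In \emph{SODA}, 2024.

\bibitem{CL26}
S.~Chechik and G.~Lifshitz.
Roundtrip all-pairs shortest paths in directed graphs.
arXiv:2611.05311, 2026.

\bibitem{HKMST12}
B.~Haeupler, T.~Kavitha, R.~Mathew, S.~Sen, and R.~E. Tarjan.
Incremental cycle detection, topological ordering, and strong component maintenance.
\emph{ACM Trans. Algorithms}, 8(1), 2012.

\bibitem{BFGT16}
M.~A. Bender, J.~T. Fineman, S.~Gilbert, and R.~E. Tarjan.
A new approach to incremental cycle detection and related problems.
\emph{ACM Trans. Algorithms}, 12(2), 2016.

\bibitem{BC18}
A.~Bernstein and S.~Chechik.
Incremental topological sort and cycle detection in $\Ot(m\sqrt n)$ expected total time.
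In \emph{SODA}, 2018.

\bibitem{BK20}
S.~Bhattacharya and J.~Kulkarni.
An improved algorithm for incremental cycle detection and topological ordering in sparse graphs.
In \emph{SODA}, 2020.

\bibitem{CKLMP24}
L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, and M.~Probst Gutenberg.
Almost-linear time algorithms for incremental graphs: Cycle detection, SCCs, $s$-$t$ shortest path, and minimum-cost flow.
In \emph{STOC}, 2024.

\bibitem{Kar21}
A.~Karczmarz.
Fully dynamic algorithms for minimum weight cycle and related problems.
In \emph{ICALP}, 2021.

\bibitem{Ber16}
A.~Bernstein.
Maintaining shortest paths under deletions in weighted directed graphs.
\emph{SIAM J. Comput.}, 45(2), 2016.

\bibitem{Liu25}
Y.~P. Liu.
Incremental shortest paths in almost linear time via a modified interior point method.
arXiv:2506.19207, 2025.

\bibitem{HKNS15}
M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak.
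Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
In \emph{STOC}, 2015.

\bibitem{CS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4, 1989.

\bibitem{BHP24}
G.~Bodwin, B.~Haeupler, and M.~Parter.
Fault-tolerant spanners against bounded-degree edge failures: Linearly more faulty, almost for free.
In \emph{SODA}, 2024.

\bibitem{BHHT25}
G.~Bodwin, B.~Haeupler, D.~E. Hershkowitz, and Z.~Tan.
Simple length-constrained expander decompositions.
Preprint, 2025.

\bibitem{GK73}
R.~L. Graham and D.~J. Kleitman.
Increasing paths in edge ordered graphs.
\emph{Period. Math. Hungar.}, 3, 1973.

\bibitem{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1), 2005.

\end{thebibliography}

\appendix

\section{Graphs without Short Unimodal Cycles}\label{app:extremal}

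We prove Lemma~\ref{lem:extremal} by counting increasing walks from above and from below. This method is known from the analysis of greedy spanners and parallel-greedy graphs~\cite{BHP24,BHHT25}, and we include the argument for completeness. The existence of one long increasing walk goes back to Graham and Kleitman~\cite{GK73}; the short proof used below is attributed to Friedgut.

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Let the graph have $M$ edges, and let $Z$ be the number of walks with $k$ edges in strictly increasing order. We may assume that $M\ge kN>0$.

\paragraph{Upper bound.}
Every such walk is a simple path. Otherwise, a shortest closed subwalk would be a cycle with at most $k$ edges in increasing order, and such a cycle is unimodal.

Suppose that two different such paths $P_1,P_2$ have the same first vertex and the same last vertex. Let $x$ be the last vertex of their common prefix, and let $z$ be the first vertex of $P_2$ after $x$ that lies on $P_1$. Since $P_2$ is simple, $z$ also comes after $x$ on $P_1$. The two subpaths from $x$ to $z$ form a cycle with at most $2k$ edges. Both subpaths are increasing, so the smallest edge of this cycle is incident to $x$, the largest is incident to $z$, and the cycle is unimodal. This is impossible, and hence $Z\le N^2$.

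\paragraph{Lower bound.}
Every edge-ordered graph on $N$ vertices with at least $kN/2$ edges has an increasing walk with $k$ edges. To see this, place a token on each vertex, process the edges in increasing order, and swap the two tokens at the ends of each edge. Each token follows an increasing walk, and together the $N$ tokens make at least $kN$ steps.

It follows that a graph with $M'$ edges has at least $M'-kN/2$ such walks, since we can repeatedly find one and delete one of its edges. Apply this to the random subgraph that keeps each edge independently with probability $q=kN/M$. Taking expectations gives
\[
q^kZ\ge qM-\frac{kN}2=\frac{kN}2.
\]

Together, the two bounds give $(M/(kN))^k\le2N/k\le N$, as required.
\end{proof}

\section{An Incremental Roundtrip Distance Oracle}\label{app:oracle}

Here we prove Theorem~\ref{th:oracle}. Lemma~\ref{lem:cascade} makes no assumption about the girth, so we may run the cascade without ever stopping it. A short closed walk either survives all the filters or passes close to a center. As in the oracles of Thorup and Zwick~\cite{TZ05}, a query is answered through a nearest sampled vertex.

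\subsection{Construction Overview}

For every threshold $R$ from the proof of Lemma~\ref{lem:reduction}, run a cascade with $L=\lfloor\log_2n\rfloor$ filters. In addition, put $S_{L+1}:=V$, and run a monitor on $G_L$ for every vertex. Thus, for every $1\le i\le L+1$, the monitors of $S_i$ run on $G_{i-1}$.

\paragraph{Nearest centers.}
For each nonempty $S_i$ and each vertex $u$, maintain a center $p_i(u)\in S_i$ that minimizes $\rt_x(u)$ over $x\in S_i$. Estimates only decrease, so this takes constant time per change of an estimate.

\paragraph{Distance query.}
If $u=v$, return $0$. Otherwise return the minimum of
\[
\rt_{p_i(u)}(u)+\rt_{p_i(u)}(v)
\]
over all thresholds and all levels $i$ with $S_i\ne\emptyset$. This takes $O(\log n\log(nW))$ time.

\subsection{Analysis}

\begin{lemma}
The answer is at least $d(u\lra v)$ and at most $(2k+3+(6k+10)\gamma)(1+\gamma)\,d(u\lra v)$.
\end{lemma}

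\begin{proof}
The lower bound follows from the triangle inequality, since all monitors run on subgraphs of $G$. For the upper bound, assume that $u\ne v$ and that $d(u\lra v)$ is finite. Let $R$ be the smallest threshold that is at least $d(u\lra v)$, and let $C$ be a shortest closed walk through $u$ and $v$.

There are a level $i$ with $C\subseteq G_{i-1}$ and a center $x\in S_i$ whose roundtrip distance from $u$ in $G_{i-1}$ is at most $\rho+R$. Indeed, in the first alternative of Lemma~\ref{lem:cascade}, take $i=L+1$ and $x=u$. In the second, $x$ is within roundtrip distance $\rho$ of a vertex of $C$, and any two vertices of $C$ are within roundtrip distance $R$.

Let $y=p_i(u)$. By~\eqref{eq:cap} and Lemma~\ref{lem:monitor},
\[
\rt_y(u)\le\rt_x(u)\le\rho+R+2\theta.
\]
Since $C\subseteq G_{i-1}$, the roundtrip distance between $y$ and $v$ in $G_{i-1}$ is at most $\rho+2R+2\theta\le\Lambda$. Hence $\rt_y(v)\le\rho+2R+4\theta$. The answer is therefore at most
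\[
2\rho+3R+6\theta=\bigl(2k+3+(6k+10)\gamma\bigr)R,
\]
and $R\le(1+\gamma)\,d(u\lra v)$.
\end{proof}

For small $\gamma$, the stretch is at most $2k+3+\eps$. By Lemma~\ref{lem:cascade}, each cascade takes expected time $\Oh(n^{2+1/k})$, and $G_L$ has $O(n^{1+1/k})$ edges in expectation. The $n$ monitors on $G_L$ therefore also take expected time $\Oh(n^{2+1/k})$. There are $O(\log(nW))$ thresholds, which completes the proof of Theorem~\ref{th:oracle}.

\end{document}
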